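\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introthm}{Theorem \ref*{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fF}{\mathfrak F}
\newcommand{\tate}{\widehat R^*_{S^1}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\colim}{\operatorname{colim}}

\title[Generalized homology from Floer homology via Fourier coefficients]
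{Recovering generalized homology from Floer homology via Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\^ot\'e and Kartal computed the completed Tate cohomology of the spectral symplectic cohomology of a stably framed Liouville manifold, for every complex oriented theory. Their proof determines the equivariant Floer homotopy type of each Reeb orbit. We give a proof that needs no local computation. For a non-negative Hamiltonian, Floer trajectories of positive action stay away from the constant loops, so finitely many Fourier coefficients map them to the complement of the origin in a representation of the circle. An elementary retraction argument then shows that a power of the Euler class of this representation kills the whole positive action part.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
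The symplectic cohomology of a Liouville manifold $M$ may vanish even when $M$ has a great deal of topology. That topology reappears if one keeps track of loop rotation and of the filtration by the slope of the Hamiltonian. Over the rationals, this goes back to Viterbo's localization theorem \cite{Vit99}, and it was formulated in terms of Tate homology by Albers--Cieliebak--Frauenfelder \cite{ACF16} and Zhao \cite{Zha19}.

To see torsion, C\^ot\'e and Kartal work over the sphere spectrum. Building on Large \cite{Lar21}, they constructed in \cite{CK23} a filtered $S^1$-spectrum $SH_S(M,\bS)$. In \cite{CK24} they computed its \emph{completed Tate cohomology} $\tate$, which is obtained from equivariant $R$-cohomology by inverting all the series $[j]_R(u)$ of the formal group law. From this they recover the integral homology, the Morava $K$-theories and the complex $K$-theory of $M$.

\subsection{Summary of results}
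We give a simpler proof of the main theorem of \cite{CK24}, in its full generality.

\begin{introthm}[C\^ot\'e--Kartal]
For every stably framed Liouville manifold $M$ and every complex oriented ring spectrum $R$,
\[
\tate(SH_S(M,\bS))\cong\tate(\Sigma^\infty(M/\partial_\infty M)),
\]
where the circle action and the filtration on the right are trivial.
\end{introthm}

The main difficulty is to show that the non-constant orbits contribute nothing. In \cite{CK24} they are separated from each other by action, and each is shown to contribute a Thom spectrum over some $S^1/C_k$. We treat them all at once, using two observations.

\begin{enumerate}[label=(\roman*)]
\item If $H\geq0$, a loop $x$ of action at least $\delta>0$ satisfies $\int x^*\lambda\geq\delta$. Embed $M$ in $\bR^d$. Given a bound on $\dot x$, the first $\ell$ non-constant Fourier coefficients of $x$ cannot all vanish, with $\ell$ independent of $x$. Hence every trajectory of positive action traces out a path in $U\setminus0$, for a single representation $U$ with $U^{S^1}=0$.
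\item If the morphisms of an equivariant flow category $\cM$ trace out paths in a space $Q$, then $|\cM|$ is a retract of $|\cM|\wedge Q_+$. This is formal, and holds whatever the framings are.
\end{enumerate}

The Euler class of $U$ is a product of series $[j]_R(u)$ and vanishes on $U\setminus0$. So the positive action part disappears upon localization.

\subsection{Relation to earlier work}
These observations replace the orbit-by-orbit filtration of \cite[\S4]{CK24} and all of \cite[\S6]{CK24}. We do not need a non-degenerate Reeb flow or the local analysis of \cite{CFHW96}. Nor do we need curves asymptotic to degenerate orbits, for which \cite{CK24} extends Large's framings to weighted Sobolev spaces. In exchange, we do not recover the local Floer homotopy types, which have their own interest.

We use no result of \cite{CK24}. We do rely on the foundations \cite{Lar21,CK23} by which $SH_S(M,\bS)$ is defined; they are listed in \S\ref{ss:foundations}. Two constructions are adapted from \cite{CK24} and carried out again here. One is the summably small perturbation of an autonomous Hamiltonian, which originates in \cite{Zha19}. The other is the equivariant PSS map. We need it for just one small Hamiltonian, so it requires neither action estimates nor a comparison with continuation maps.

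The splitting into constant and positive parts is Viterbo's \cite{Vit99}. Killing a space without fixed points by an Euler class is the classical proof of localization \cite{Seg68}, and equivariant maps to representation spheres are standard in the index theory of Fadell--Rabinowitz \cite{FR78}. The idea of regarding Floer trajectories as paths parametrized by action is due to Barraud--Cornea \cite{BC07}, and Definition \ref{def:over} is an equivariant form of the flow categories over a target of Porcelli--Smith \cite[\S4.9]{PS25}. A localization formula of the same kind for the sheaf-theoretic Chiu--Tamarkin complex was recently obtained by Li--Zhang \cite{LZ26}.

\section{Completed Tate cohomology}

\subsection{Reminders}
All equivariant spectra are Borel $S^1$-spectra, so equivalences are detected on underlying spectra. Fix a complex oriented ring spectrum $R$, with $R^*(BS^1)=R^*[[u]]$. The series $[j]_R(u)$ is the first Chern class of the $j$-th power of the universal line bundle. Put $\fF_R=\{[j]_R(u):j\geq1\}$, and write $R^*_{S^1}(E)$ for the $R^*[[u]]$-module $R^*(E_{hS^1})$.

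\begin{defn}[{\cite[\S2.3]{CK24}}]
Give $R^*_{S^1}(E)$ the $u$-adic topology and $\fF_R^{-1}R^*_{S^1}(E)$ the resulting colimit topology. The completion of the latter is $\tate(E)$. For a filtered spectrum $E_0\to E_1\to\cdots$, the \emph{completed Tate cohomology} is $\lim_i\tate(E_i)$.
\end{defn}

\subsection{Negligible spectra}
Call $E$ \emph{negligible} if a single finite product of elements of $\fF_R$ annihilates $R^*_{S^1}(E)$.

\begin{lem}\label{lem:negligible}
A map $\phi:E\to E'$ with negligible cofiber induces an isomorphism $\tate(E')\to\tate(E)$.
\end{lem}

\begin{proof}
By the long exact sequence, some product $e$ of elements of $\fF_R$ kills the kernel and the cokernel of $\phi^*$. Given $b\in R^*_{S^1}(E)$, choose $b'$ with $\phi^*b'=eb$ and set $\psi(b)=eb'$. Then $\psi$ is a well-defined module map, and both $\psi\phi^*$ and $\phi^*\psi$ are multiplication by $e^2$. Module maps are $u$-adically continuous, and $e$ acts on the localizations by homeomorphisms. So $\phi^*$ is an isomorphism of topological groups after localization, and hence after completion.
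\end{proof}

Let $\bC_j$ be the representation of weight $j$. For $U=\bC_{j_1}\oplus\dots\oplus\bC_{j_q}$ with all $j_i\geq1$, put $e(U)=\prod_i[j_i]_R(u)$.

\begin{lem}\label{lem:euler}
If $E$ is a retract of $E\wedge(U\setminus0)_+$, then $e(U)$ annihilates $R^*_{S^1}(E)$.
\end{lem}

\begin{proof}
Let $Q=U\setminus0$. Cover $Q_{hS^1}$ by the $q$ open sets on which one of the coordinates is non-zero. On the $i$-th set, that coordinate trivializes the $j_i$-th power of the universal line bundle, so $[j_i]_R(u)$ restricts to zero. The product $e(U)$ therefore vanishes in $R^*(Q_{hS^1})$. The action of $R^*[[u]]$ on $R^*_{S^1}(E\wedge Q_+)$ factors through this ring, and $R^*_{S^1}(E)$ is a direct summand of that module.
\end{proof}

\section{\texorpdfstring{$S^1$}{S1}-equivariant spectral symplectic cohomology}

\subsection{Conventions}
Let $(M^{2n},\omega=d\lambda)$ be a Liouville manifold with a stable framing $TM\oplus\bC^k\cong\bC^{n+k}$. Write $M=\overline M\cup([1,\infty)\times\partial_\infty M)$, with radial coordinate $r$. By $M/\partial_\infty M$ we mean $\overline M/\partial\overline M$. A Hamiltonian has \emph{slope} $a$ if it equals $ar$ plus a constant near infinity. Slopes are always positive and different from the periods of closed Reeb orbits. We set $S^1=\bR/\bZ$ and
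\[
\omega(X_H,\cdot)=-dH,\qquad \cA_H(x)=\int_{S^1}x^*\lambda-\int_{S^1}H(t,x(t))\,dt .
\]
If $H=h(r)$, a $1$-periodic orbit at level $r$ is a Reeb orbit of period $h'(r)$ and has action $rh'(r)-h(r)$. Trajectories have their input at $s=+\infty$ and their output at $s=-\infty$.

\subsection{The Borel construction}
Let $S=\bigcup_NS^{2N+1}$ be the unit sphere in $\bC^\infty$, with coordinates $z_j=|z_j|e^{2\pi i\theta_j}$, $j\geq0$. We use the Morse--Bott function
\[
f(z)=\sum_jc_j|z_j|^2,\qquad c_j=1-2^{-j},
\]
which takes values in $[0,1)$. Its critical circles are $\Gamma_j=\{|z_j|=1\}$, with base points $b_j$ where $z_j=1$. For the round metric,
\begin{equation}\label{eq:gradient}
(\nabla f)_j=2(c_j-f)z_j,\qquad |\nabla f|^2=2\sum_{j,l}(c_j-c_l)^2|z_j|^2|z_l|^2 .
\end{equation}
A \emph{gradient line} is a solution of $\dot\eta=\nabla f(\eta)$. The angles $\theta_j$ are constant along gradient lines. Because the $c_j$ are bounded, each derivative of $\eta$ is bounded uniformly over all gradient lines in $S$.\footnote{In \cite{CK24} the weights are $j$, and the metric induces a flat connection near the critical circles. Only the gradient vector field enters the construction, and ours is of that kind. It is the gradient of $\sum j|z_j|^2$ for an invariant metric which near $\Gamma_j$ equals $d\theta_j^2+\sum_{l\neq j}\frac{l-j}{c_l-f}|dy_l|^2$, where $y_l=e^{-2\pi i\theta_j}z_l$. Such a metric extends by a partition of unity, since $\sum j|z_j|^2$ strictly increases along \eqref{eq:gradient} away from the $\Gamma_j$.}

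The circle acts on $S$ by scalars and on loops by $(\tau x)(t)=x(t-\tau)$. \emph{Borel data} of slope $a$ consist of Hamiltonians $H_z:S^1\times M\to\bR$ of slope $a$ and compatible almost complex structures $J_z$, cylindrical at infinity, indexed by $z\in S$. They must be equivariant, they must depend on $z$ only through $\theta_j$ near $\Gamma_j$, and each $H_{b_j}$ must be non-degenerate.

Regular Borel data define an equivariant framed flow category $\cM(H)$. Its objects are the circles of pairs $(z,x)$, where $z$ is a critical point of $f$ and $x$ is a $1$-periodic orbit of $H_z$. The space $\cM(H)(X,Y)$ consists of the broken unparametrized solutions $(\eta,v)$, with input in $X$ and output in $Y$, of
\begin{equation}\label{eq:floer}
\dot\eta=\nabla f(\eta),\qquad \partial_sv+J_{\eta(s)}\big(\partial_tv-X_{H_{\eta(s)}}\big)=0 .
\end{equation}
Its geometric realization is $HF_S(H,\bS)=|\cM(H)|$.

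\subsection{Review of the foundations}\label{ss:foundations}
We use the following parts of \cite{Lar21,CK23}. The definition of $|\cM|$ is recalled in \S\ref{ss:over}.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:quot} \emph{Subcategories} \cite[Cor.~2.36]{CK23}. If no morphism leaves a full subcategory $\cM'\subset\cM$, the remaining objects form a flow category $\cM/\cM'$, and $|\cM'|\to|\cM|\to|\cM/\cM'|$ is a cofiber sequence. The objects over $S^{2N+1}$ form a finite subcategory $\cM^N$, and $|\cM|=\colim_N|\cM^N|$.

\item\label{F:frame} \emph{Smoothness and framings} \cite[\S\S6--8]{Lar21}, \cite[\S\S5, 7]{CK23}. Regular moduli spaces of Floer cylinders or planes, coupled to gradient lines, compactify to manifolds with corners with smooth evaluation maps, and their index bundles glue associatively. The framing bundle of an object $X$ over $\Gamma_j$ with orbit $x$ is $V_X=V_{\Gamma_j}\oplus V_x$. Here $V_{\Gamma_j}$ is the negative normal bundle, and $V_x$ is the index of a \emph{cap}: a Cauchy--Riemann operator on the trivial $\bC^{n+k}$-bundle over a plane, with an input end modelled on $x$.

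\item\label{F:bimod} \emph{Bimodules} \cite[Prop.~3.4]{CK23}. A framed bimodule consists of compact manifolds with corners $\cN(X,Y)$, whose faces are given by breaking on either side, with coherent stable isomorphisms $V_X\oplus TX\cong T\cN(X,Y)\oplus V_Y$. An equivariant framed bimodule induces an equivariant map of realizations, compatibly with \ref{F:quot}. When the objects are points, the map on homology is the count of rigid elements.

\item\label{F:cont} \emph{Continuation} \cite[\S5]{CK23}. For data of slopes $a\leq a'$, the continuation bimodule gives a map $HF_S(H,\bS)\to HF_S(H',\bS)$. Up to homotopy, these maps are independent of choices and compatible with composition, and they are equivalences when $a=a'$. Any sequence of slopes tending to infinity defines the filtered spectrum $SH_S(M,\bS)$.

\item\label{F:morse} \emph{Morse theory} \cite[Thms.~3.11, 4.6]{CK23}. For a Morse function $G$ on a closed manifold $B$ with trivial action, the descending manifolds of $f+G$ give an equivariant equivalence from the realization of its flow category to $\Sigma^\infty(S\times B)_+$. The equivalence is compatible with sublevel sets of $G$.
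\end{enumerate}

\section{The completed Tate cohomology of \texorpdfstring{$SH_S(M,\bS)$}{SH(M,S)}}

\subsection{The main theorem}
\begin{thm}\label{thm:main}
For every stably framed Liouville manifold $M^{2n}$ and every complex oriented ring spectrum $R$,
\[
\tate(SH_S(M,\bS))\cong\tate(\Sigma^\infty(M/\partial_\infty M))\cong\fF_R^{-1}R^*(M,\partial_\infty M)[[u]]\cong\fF_R^{-1}R_{2n-*}(M)[[u]].
\]
Here $\Sigma^\infty(M/\partial_\infty M)$ has the trivial action and filtration, and the localizations are completed.
\end{thm}

Fix a positive Morse function $F$ on $M$ which equals $r$ on the collar and is less than $1$ in the interior of $\overline M$. Choose $a_0,\delta>0$ so small that every Reeb period is at least $a_0+3\delta$, and that the $1$-periodic orbits of
\[
H^0=a_0F
\]
are the critical points of $F$ and are non-degenerate \cite[Prop.~6.1.5]{AD14}. We regard $H^0$ as Borel data independent of $z$, with a generic family $J^0_z$. The theorem follows from two statements.

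\begin{prop}\label{prop:small}
There is an equivariant equivalence $\Sigma^\infty(M/\partial_\infty M)\simeq HF_S(H^0,\bS)$.
\end{prop}

\begin{prop}\label{prop:cofiber}
For $H$ of any slope $a>a_0$, the continuation map $HF_S(H^0,\bS)\to HF_S(H,\bS)$ has negligible cofiber.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take slopes $a_0<a_1<\cdots$ tending to infinity, and let $E_0\to E_1\to\cdots$ be the resulting filtration of $SH_S(M,\bS)$, with $E_0=HF_S(H^0,\bS)$. Each composite $E_0\to E_i$ is a continuation map. By Proposition \ref{prop:cofiber} and Lemma \ref{lem:negligible}, it induces an isomorphism on $\tate$. So the inverse system $\tate(E_i)$ is constant, and Proposition \ref{prop:small} gives the first isomorphism. The second holds because $R^*(E\wedge\bC\mathrm P^\infty_+)=R^*(E)[[u]]$. The third is Poincar\'e--Lefschetz duality.
\end{proof}

\subsection{Constructing the Hamiltonians}
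By \ref{F:cont}, it suffices to prove Proposition \ref{prop:cofiber} for one choice of data of slope $a$. Let $K=\overline M\cup\{r\leq3\}$, and fix a cylindrical almost complex structure $J_0$.

\begin{lem}\label{lem:data}
There are regular Borel data $(H,J)$ of slope $a$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{d:pos} $H_z\geq H^0>0$ for all $z$, with $H_z=H^0$ on $\overline M$.
\item\label{d:gap} Every $1$-periodic orbit of $H_{b_j}$ is a critical point of $F$ or has action at least $2\delta$.
\item\label{d:slow} Along every gradient line, $|\partial_sH_{\eta(s)}|\leq\frac\delta2|\nabla f(\eta(s))|^2$.
\item\label{d:bdd} Outside $K$ we have $H=ar+\mathrm{const}$ and $J=J_0$. On $K$, the pairs $(H_{\eta(s)},J_{\eta(s)})$ are $C^\infty$-bounded as functions on $\bR\times S^1\times K$, uniformly over all gradient lines $\eta$.
\end{enumerate}
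\end{lem}

\begin{proof}
Let $g(r)$ be smooth and convex, zero for $r\leq1$, positive for $r>1$, and of slope $a-a_0$ for $r\geq2$. Put $\overline H=H^0+g(r)$. A non-constant orbit of $\overline H$ lies at a level where $g'(r)\geq3\delta$. Since $g(r)\leq(r-1)g'(r)$, its action is
\[
rg'(r)-g(r)\geq g'(r)\geq3\delta .
\]
These orbits all lie in the interior of a shell $A=\{r_1\leq r\leq3\}$ with $r_1>1$.

Choose $C^\infty$-small functions $h_j$, supported in $S^1\times A$, such that $\overline H+h_j$ is non-degenerate. Let $\rho$ be a cutoff function equal to $0$ on $[0,0.6]$ and to $1$ on $[0.8,1]$. Set
\[
H_z(t,x)=\overline H(x)+\sum_j\rho(|z_j|^2)\,h_j(t-\theta_j(z),x).
\]
At most one term of the sum is non-zero at each $z$. We check the four properties, taking $h_j$ as small as necessary for each $j$.

Property \ref{d:pos} holds because $g$ is bounded away from zero on $A$. Property \ref{d:gap} holds because, by Arzel\`a--Ascoli, every orbit of $\overline H+h_j$ is $C^1$-close to an orbit of $\overline H$. For \ref{d:slow}, recall that $\theta_j$ is constant along $\eta$. So the $j$-th term varies only where $0.6\leq|z_j|^2\leq0.8$, and there its $s$-derivative is $O(\|h_j\|_{C^0})$. On this set $|\nabla f|$ has a positive lower bound, by \eqref{eq:gradient} and because $c_j$ is isolated among the weights. Thus we can obtain \ref{d:slow} even with $\delta/4$ in place of $\delta/2$. Property \ref{d:bdd} follows from the uniform bounds on the derivatives of $\eta$, provided $\|h_j\|_{C^j}\leq1$.

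Regularity is achieved by the usual Sard--Smale argument \cite{FHS95,BO17}. It perturbs $(H,J_0)$ by a series of equivariant bumps supported in $K$, each involving finitely many coordinates of $z$, with coefficients decaying as fast as we wish. The Hamiltonian need only be varied to deal with solutions having $\partial_sv\equiv0$ and $\eta$ non-constant. Those for which $v$ misses $A$ sit at critical points of $F$ and are automatically regular.\footnote{\label{fn:const}Along a solution of the linearized equation at such a $v$, the Hessian of the action has $s$-derivative $2\|\partial_s\xi\|^2$. A decaying solution $\xi$ is therefore zero. The operator has index zero, so it is invertible.} So each Hamiltonian bump can be supported in $A$, over a part of $S$ on which $|\nabla f|$ is bounded below. With sufficiently small coefficients, \ref{d:pos}--\ref{d:bdd} persist.
\end{proof}

\subsection{Splitting by action}
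From now on $(H,J)$ is as in Lemma \ref{lem:data}. Define an invariant function of $z\in S$ and a loop $x$ by
\[
\Phi(z,x)=\cA_{H_z}(x)+\delta f(z).
\]
For a solution of \eqref{eq:floer}, with $v_s=v(s,\cdot)$, property \ref{d:slow} gives
\begin{equation}\label{eq:lyapunov}
\frac d{ds}\Phi(\eta(s),v_s)=\|\partial_sv\|_{L^2}^2-\int_{S^1}(\partial_sH_{\eta(s)})(t,v)\,dt+\delta|\nabla f|^2\geq\|\partial_sv\|_{L^2}^2+\frac\delta2|\nabla f|^2 .
\end{equation}
So $\Phi$ decreases from input to output. An object whose orbit is a critical point of $F$ has $\Phi<\delta$, and by \ref{d:gap} every other object has $\Phi\geq2\delta$. The objects of the first kind therefore form a subcategory $\cM_0\subset\cM(H)$. Writing $\cM_+$ for the quotient, we obtain a cofiber sequence
\begin{equation}\label{eq:split}
|\cM_0|\to HF_S(H,\bS)\to|\cM_+| .
\end{equation}
In \S\ref{sec:constant} we prove Proposition \ref{prop:small} and identify the first map in \eqref{eq:split} with the continuation map. In \S\ref{sec:positive} we show that $|\cM_+|$ is negligible. The last two facts prove Proposition \ref{prop:cofiber}.

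\section{The constant orbits}\label{sec:constant}

In all the flow categories and bimodules of this section, each element covers a broken gradient line of $f$. The elements covering the constant line at $b_j$ form an ordinary flow category or bimodule, which we call the \emph{fiber} at $b_j$.

\begin{lem}\label{lem:fiber}
If every fiber of such a bimodule induces an isomorphism on integral homology, then the bimodule induces an equivalence.
\end{lem}

\begin{proof}
The bimodule respects the filtrations by $\cM^N$. The $N$-th subquotient is $\Gamma_N$ times the fiber at $b_N$. Forgetting the action, the induced map on its realization is the map of fibers smashed with $(\Gamma_N)_+\wedge S^{2N}$. This is a homology isomorphism of finite spectra, hence an equivalence. Now induct on $N$ and pass to the colimit.
\end{proof}

Fix a non-increasing function $\beta(s)$ equal to $1$ for $s\leq0$ and to $0$ for $s\geq1$.

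\begin{lem}\label{lem:cont}
The continuation map $HF_S(H^0,\bS)\to HF_S(H,\bS)$ factors through an equivalence $HF_S(H^0,\bS)\to|\cM_0|$.
\end{lem}

\begin{proof}
Use the homotopy $H^0+\beta(s)(H_z-H^0)$ and a generic homotopy of almost complex structures. This is regular: the solutions with $\partial_sv\equiv0$ sit at critical points of $F$, and footnote \ref{fn:const} applies to them. Define $\Phi$ using the $s$-dependent Hamiltonian. Its derivative acquires the extra term $-\beta'\int(H_{\eta(s)}-H^0)\,dt$, which is non-negative by \ref{d:pos}. So the inequality \eqref{eq:lyapunov} still holds. All inputs have $\Phi<\delta$, hence all outputs lie in $\cM_0$.

In the fiber at $b_j$, both chain complexes are generated by the critical points of $F$, with the same actions. By \eqref{eq:lyapunov}, a continuation solution strictly lowers the action unless it is constant. The chain map is thus triangular with diagonal entries $\pm1$, and Lemma \ref{lem:fiber} applies.
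\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
We use spiked planes, as in \cite{PSS96} and \cite[\S5]{CK24}. Let $\cM_{\mathrm{Morse}}$ be the flow category of $f-F$ on $S\times M$, for a generic metric on $M$. Extend $-F|_{\overline M}$ to a Morse function on the double of $\overline M$ which is at most $-1$ on the other half. Then $\cM_{\mathrm{Morse}}$ is the quotient by the objects in that half. By \ref{F:quot} and \ref{F:morse},
\[
|\cM_{\mathrm{Morse}}|\simeq\Sigma^\infty(S_+\wedge M/\partial_\infty M)\simeq\Sigma^\infty(M/\partial_\infty M).
\]

Choose an equivariant family $J_{s,z}$ equal to $J^0_z$ for $s\leq0$ and to $J_0$ for $s\geq1$. For objects $X$ of $\cM_{\mathrm{Morse}}$ and $Y$ of $\cM(H^0)$, let $\cN(X,Y)$ be the compactified space of triples $(\eta,\zeta,v)$ as follows.
\begin{itemize}
\item $\eta:\bR\to S$ is a gradient line, $\zeta:[1,\infty)\to M$ solves $\dot\zeta=-\nabla F$, and $(\eta,\zeta)$ tends to a point of $X$ as $s\to+\infty$.
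\item $v$ is a finite energy solution of Floer's equation for $(\beta(s)H^0,J_{s,\eta(s)})$, and $(\eta,v)$ tends to a point of $Y$ as $s\to-\infty$.
\item The holomorphic extension of $v$ over $s=+\infty$ satisfies $v(\infty)=\zeta(1)$.
\end{itemize}
The circle acts freely on these triples. So a generic equivariant perturbation of the data, compactly supported in $M$ and in $0<s<1$, makes the equations and the incidence condition transverse. Compactness follows from exactness and the maximum principle, since $\beta'\leq0$. Cutting $\eta$ at $s=1$ exhibits $\cN(X,Y)$ as a transverse fiber product, over $S\times M$, of a space of Morse half-trajectories and a space of coupled planes. By \cite{Weh12} and \ref{F:frame}, it is a manifold with corners. Its faces are the Morse breakings at the input and the Floer breakings at the output.

To frame $\cN$, let $X$ lie over $\Gamma_j$ with critical point $p$, and let $Y$ lie over $\Gamma_l$ with orbit $y$. Let $D_v$ be the linearized operator at $v$. Stabilizing it by $\bC^k$ adds a trivial summand $\bC^k$ to its index. Gluing the result to a cap at $y$ gives a Cauchy--Riemann operator on the trivial $\bC^{n+k}$-bundle over the sphere. Such operators form a contractible space containing $\bar\partial$. The index of $\bar\partial$ is the space $\bC^{n+k}$ of constants, on which rotation acts trivially. The stable framing of $M$ thus gives a stable isomorphism
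\[
\ind D_v\oplus V_y\cong T_{v(\infty)}M .
\]
Let $T_\eta$ be the tangent space to the parametrized gradient lines, and let $V_p$ be the tangent space to the descending manifold of $-F$ at $p$. Morse theory and the incidence condition give
\[
T_\eta\oplus V_{\Gamma_l}\cong T\Gamma_j\oplus V_{\Gamma_j},\qquad T\cN\oplus T_{v(\infty)}M\cong T_\eta\oplus V_p\oplus\ind D_v .
\]
Combining the three isomorphisms gives $T\cN\oplus V_Y\cong TX\oplus V_X$. On Morse faces this is compatible with the Morse framings by construction. On Floer faces it is compatible with the Floer framings by associativity of gluing. The auxiliary choices range over contractible spaces, so they can be made on $\cN/S^1$, inductively over the strata. Hence $\cN$ is an equivariant framed bimodule.

Each fiber of $\cN$ induces the classical PSS map from the Morse homology $H_*(M,\partial_\infty M;\bZ)$ of $-F$ to the Floer homology of $H^0$. For small slope this map is an isomorphism; see \cite{PSS96}, and \cite{Rit13} for Liouville manifolds. Lemma \ref{lem:fiber} finishes the proof.
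\end{proof}

\section{The non-constant orbits}\label{sec:positive}

\subsection{Flow categories over a space}\label{ss:over}
Let $\cM$ be a finite equivariant framed flow category whose objects are free orbits. We recall its realization from \cite{CJS95} and \cite[\S2]{CK23}.

For $i>j$ let $\Lambda_{ij}=[0,\infty)^{i-j-1}$, and let $\cJ(i,j)$ be its one-point compactification. We write $(\kappa,\kappa')\mapsto\kappa+\kappa'$ for the inclusion of $\Lambda_{ij}\times\Lambda_{jl}$ as a face of $\Lambda_{il}$. A \emph{$\cJ$-module} $Z$ consists of based $S^1$-spaces $Z(i)$, almost all trivial, and associative maps $Z(i)\wedge\cJ(i,j)\to Z(j)$. Its realization $|Z|$ is a bar construction. It is functorial, commutes with smashing with a space, and has a finite filtration with quotients $\Sigma^iZ(i)$. In particular, levelwise equivalences induce equivalences.

The framing of $\cM$ provides equivariant vector bundles $W_X\to X$, which are stabilizations of the $V_X$. For $X,Y$ of indices $i>j$, it also provides equivariant open embeddings
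\[
\iota:\cM(X,Y)\times_YW_Y\hookrightarrow W_X\times\Lambda_{ij},
\]
the framed tubular neighborhoods of a neat embedding of $\cM$. We take them to commute with the projections to $X$, by choosing them for the ordinary framed flow category $\cM/S^1$ and pulling back. Their images are disjoint for distinct $Y$ of index $j$. They respect composition:
\begin{equation}\label{eq:assoc}
\iota(m,w')=(w,\kappa),\quad\iota(m',w'')=(w',\kappa')\quad\Longrightarrow\quad\iota(mm',w'')=(w,\kappa+\kappa'),
\end{equation}
where $mm'$ is $m$ followed by $m'$. Every point of the image lying on a face of the quadrant arises in this way.

Let $Z(i)$ be the wedge of the Thom spaces $X^{W_X}$ over the objects of index $i$. The structure maps are the Pontryagin--Thom collapses: they send $\iota(m,w')$ to $w'$, and all other points to the base point. Then $|\cM|$ is the desuspension of $|Z|$ by a representation.

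\begin{defn}\label{def:over}
Let $Q$ be an $S^1$-space. We say that $\cM$ \emph{lies over $Q$} if we are given:
\begin{itemize}
\item a number $\Phi(X)$ for each object, strictly decreasing along morphisms;
\item an equivariant map $\sigma:X\to Q$ for each object;
\item for each $m\in\cM(X,Y)$ with input $x$ and output $y$, a path $\gamma_m:[\Phi(Y),\Phi(X)]\to Q$ from $\sigma(y)$ to $\sigma(x)$.
\end{itemize}
The paths must depend continuously and equivariantly on $m$, and $\gamma_{mm'}$ must be the concatenation $\gamma_{m'}\cup\gamma_m$.
\end{defn}

\begin{lem}\label{lem:retract}
If $\cM$ lies over $Q$, then $|\cM|$ is an equivariant retract of $|\cM|\wedge Q_+$.
\end{lem}

\begin{proof}
Choose $b$ larger than all $\Phi(X)$, and let
\[
P_X=\{(x,\gamma):x\in X,\ \gamma:[\Phi(X),b]\to Q,\ \gamma(\Phi(X))=\sigma(x)\}.
\]
Let $Z'(i)$ be the wedge of the Thom spaces of the pullbacks of $W_X$ to $P_X$, over the objects of index $i$. We write its points as pairs $(w,\gamma)$. Define $Z'(i)\wedge\cJ(i,j)\to Z'(j)$ by
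\[
(w,\gamma,\kappa)\mapsto(w',\gamma_m\cup\gamma)\quad\text{if }(w,\kappa)=\iota(m,w'),
\]
and send all other points to the base point. The concatenation is defined because $\iota$ commutes with the projections to $X$. The map is continuous, being a Pontryagin--Thom collapse with parameter $\gamma$ followed by concatenation. It is associative by \eqref{eq:assoc} and the identity $\gamma_{mm'}=\gamma_{m'}\cup\gamma_m$. So $Z'$ is a $\cJ$-module.

The structure maps do not change the endpoint $\gamma(b)$. We therefore have equivariant maps of $\cJ$-modules
\[
Z'\longrightarrow Z\wedge Q_+\longrightarrow Z,\qquad(w,\gamma)\mapsto(w,\gamma(b))\mapsto w .
\]
The composite is a levelwise equivalence, since $P_X$ deformation retracts over $X$ onto the constant paths. Passing to realizations proves the lemma.
\end{proof}

\subsection{Fourier coefficients}
We return to $\cM_+$. Say that a loop \emph{occurs in $\cM_+$} if it is the orbit of an object, or is of the form $v_s$ for a component $(\eta,v)$ of a morphism.

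\begin{lem}\label{lem:loops}
There is a constant $C$ such that every loop $x$ occurring in $\cM_+$ lies in $K$ and satisfies
\[
|\dot x|\leq C,\qquad\int_{S^1}x^*\lambda\geq\delta .
\]
\end{lem}

\begin{proof}
The value of $\Phi$ on a trajectory is at least its value at the output, which is at least $2\delta$. Since $H>0$ and $f<1$,
\[
\int x^*\lambda=\Phi(z,x)-\delta f(z)+\int H_z(t,x)\,dt\geq\delta .
\]
By \ref{d:bdd} and the maximum principle, all orbits and trajectories lie in $K$. Again by \ref{d:bdd}, the speeds of the orbits are uniformly bounded, and hence so is $\Phi$ on objects. So \eqref{eq:lyapunov} bounds the energy of all trajectories uniformly.

Suppose $|dv|$ were unbounded, and rescale around points where it blows up. By the uniform bounds \ref{d:bdd}, a subsequence would converge to a non-constant holomorphic plane of finite energy in $K$. This plane extends to a holomorphic sphere, contradicting exactness.
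\end{proof}

Embed $M$ properly in some $\bR^d$. For a loop $x$ put $\hat x_j=\int_0^1x(t)e^{2\pi ijt}dt\in\bC^d$. Rotation by $\tau$ multiplies $\hat x_j$ by $e^{2\pi ij\tau}$. So for each $\ell$ we have a continuous equivariant map
\[
\sigma(x)=(\hat x_1,\dots,\hat x_\ell)\in U:=\bC_1^{\,d}\oplus\dots\oplus\bC_\ell^{\,d}.
\]

\begin{lem}\label{lem:fourier}
If $\ell$ is large enough, then $\sigma(x)\neq0$ for every loop $x$ occurring in $\cM_+$.
\end{lem}

\begin{proof}
Extend $\lambda$ to a $1$-form on $\bR^d$, and let $L$ be its Lipschitz constant on the convex hull of $K$. We may assume that $C$ bounds $\dot x$ in the Euclidean norm. Suppose $\sigma(x)=0$. Since $x$ is real, $\hat x_j=0$ for $0<|j|\leq\ell$. Parseval's identity gives $\|x-\hat x_0\|_{L^2}\leq C/(2\pi\ell)$. A constant $1$-form integrates to zero over a loop, so
\[
\delta\leq\int x^*\lambda=\int_0^1(\lambda_{x(t)}-\lambda_{\hat x_0})(\dot x(t))\,dt\leq L\,\|x-\hat x_0\|_{L^2}\|\dot x\|_{L^2}\leq\frac{LC^2}{2\pi\ell}.
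\]
This fails once $\ell>LC^2/(2\pi\delta)$.
\end{proof}

Fix such an $\ell$.

\begin{prop}\label{prop:positive}
The class $e(U)^2=\prod_{j=1}^\ell[j]_R(u)^{2d}$ annihilates $R^*_{S^1}(|\cM_+|)$.
\end{prop}

\begin{proof}
By \eqref{eq:lyapunov}, $\Phi$ is strictly increasing in $s$ along each component $(\eta,v)$ of a morphism. This is clear if $\eta$ is non-constant. If $\eta$ is constant, then $v$ is a non-stationary Floer trajectory, so $\partial_sv$ has isolated zeros \cite{FHS95}.

Consequently, for $m\in\cM_+(X,Y)$ and $\alpha\in[\Phi(Y),\Phi(X)]$, exactly one pair $(z,x)$ on $m$ has $\Phi(z,x)=\alpha$. Here the asymptotic pairs count as lying on $m$. Set $\gamma_m(\alpha)=\sigma(x)$, which is non-zero by Lemma \ref{lem:fourier}.

This is continuous in $(m,\alpha)$. Indeed, suppose $m_\nu\to m$ in the Gromov topology and $\alpha_\nu\to\alpha$. Every subsequence of the corresponding pairs has a further subsequence converging smoothly to a pair on $m$. The limit has $\Phi=\alpha$, so it is the unique such pair. Equivariance and compatibility with composition are immediate.

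Thus each finite flow category $\cM_+^N$ lies over $U\setminus0$, with the same $U$ for all $N$. By Lemmas \ref{lem:retract} and \ref{lem:euler}, $e(U)$ annihilates $R^*_{S^1}(|\cM_+^N|)$. It therefore annihilates the outer terms of the Milnor sequence
\[
0\to{\lim_N}^1R^{*-1}_{S^1}(|\cM^N_+|)\to R^*_{S^1}(|\cM_+|)\to\lim_NR^*_{S^1}(|\cM_+^N|)\to0,
\]
and its square annihilates the middle term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cofiber}]
By Lemma \ref{lem:cont} and \eqref{eq:split}, the cofiber of the continuation map is $|\cM_+|$. It is negligible by Proposition \ref{prop:positive}.
\end{proof}

\begin{rk}
The representation $U$ depends on the Floer data but not on $R$. The complex orientation plays no role until Lemma \ref{lem:euler} is applied: the retraction of $|\cM_+^N|\wedge(U\setminus0)_+$ onto $|\cM^N_+|$ exists over the sphere spectrum.
\end{rk}

\begin{thebibliography}{CFHW96}

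\bibitem[ACF16]{ACF16}
P.~Albers, K.~Cieliebak, and U.~Frauenfelder, \emph{Symplectic Tate homology}, Proc. Lond. Math. Soc. \textbf{112} (2016), 169--205.

\bibitem[AD14]{AD14}
M.~Audin and M.~Damian, \emph{Morse theory and Floer homology}, Universitext, Springer, 2014.

\bibitem[BC07]{BC07}
J.-F.~Barraud and O.~Cornea, \emph{Lagrangian intersections and the Serre spectral sequence}, Ann. of Math. \textbf{166} (2007), 657--722.

\bibitem[BO17]{BO17}
F.~Bourgeois and A.~Oancea, \emph{$S^1$-equivariant symplectic homology and linearized contact homology}, Int. Math. Res. Not. (2017), no.~13, 3849--3937.

\bibitem[CFHW96]{CFHW96}
K.~Cieliebak, A.~Floer, H.~Hofer, and K.~Wysocki, \emph{Applications of symplectic homology II: Stability of the action spectrum}, Math. Z. \textbf{223} (1996), 27--45.

\bibitem[CJS95]{CJS95}
R.~L.~Cohen, J.~D.~S.~Jones, and G.~B.~Segal, \emph{Floer's infinite-dimensional Morse theory and homotopy theory}, The Floer memorial volume, Birkh\"auser, 1995, 297--325.

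\bibitem[CK23]{CK23}
L.~C\^ot\'e and Y.~B.~Kartal, \emph{Equivariant Floer homotopy via Morse--Bott theory}, arXiv:2309.15089.

\bibitem[CK24]{CK24}
L.~C\^ot\'e and Y.~B.~Kartal, \emph{Recovering generalized homology from Floer homology: the complex oriented case}, arXiv:2404.02776.

\bibitem[FHS95]{FHS95}
A.~Floer, H.~Hofer, and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995), 251--292.

\bibitem[FR78]{FR78}
E.~Fadell and P.~Rabinowitz, \emph{Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems}, Invent. Math. \textbf{45} (1978), 139--174.

\bibitem[Lar21]{Lar21}
T.~Large, \emph{Spectral Fukaya categories for Liouville manifolds}, Ph.D. thesis, MIT, 2021.

\bibitem[LZ26]{LZ26}
W.~Li and B.~Zhang, \emph{Capacities from the Chiu--Tamarkin complex II: Product formula and toric domains}, arXiv:2611.21220.

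\bibitem[PS25]{PS25}
N.~Porcelli and I.~Smith, \emph{Open-closed maps and spectral local systems}, arXiv:2509.21483.

\bibitem[PSS96]{PSS96}
S.~Piunikhin, D.~Salamon, and M.~Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, Contact and symplectic geometry, Cambridge Univ. Press, 1996, 171--200.

\bibitem[Rit13]{Rit13}
A.~F.~Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. \textbf{6} (2013), 391--489.

\bibitem[Seg68]{Seg68}
G.~Segal, \emph{Equivariant $K$-theory}, Publ. Math. IH\'ES \textbf{34} (1968), 129--151.

\bibitem[Vit99]{Vit99}
C.~Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. \textbf{9} (1999), 985--1033.

\bibitem[Weh12]{Weh12}
K.~Wehrheim, \emph{Smooth structures on Morse trajectory spaces, featuring finite ends and associative gluing}, Geom. Topol. Monogr. \textbf{18} (2012), 369--450.

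\bibitem[Zha19]{Zha19}
J.~Zhao, \emph{Periodic symplectic cohomologies}, J. Symplectic Geom. \textbf{17} (2019), 1513--1578.

\end{thebibliography}

\end{document}
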